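\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Zero-freeness Criteria at the Local Lemma Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition function of a constraint satisfaction problem with violation probability $p$ and dependency degree $D$ has no Lee--Yang or Fisher zeros in an explicit region whenever $34pD^2\le 1$. This condition is sharp up to the constant. A second criterion goes beyond it when constraints overlap little. For $q$-colourings of $k$-uniform hypergraphs of maximum degree $\Delta$ we obtain zero-freeness for $q\ge 23\Delta^{2/k}$, and for $q\ge 13\Delta^{1/(k-1)}$ if the hypergraph is linear. The best previous exponent was $5/(k-10)$. The proofs combine a discrete form of the ordered multi-body identity of Helmuth, Pappik and Perkins with an exchange between independent copies.
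\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Colour the vertices of a hypergraph independently with $q$ colours, and condition on the event that no edge is monochromatic. The Lov\'asz local lemma was devised to show that this event has positive probability when $q$ is large compared with the degrees~\cite{EL}. The conditioned measure is a spin system with hard multi-body interactions, and the same construction applies to any constraint satisfaction problem (CSP). The local lemma guarantees that these systems exist. It does not say whether they are in a high-temperature phase.

We ask whether they are, in the sense of Lee and Yang. Give each colour a complex weight, and charge a complex factor for each monochromatic edge instead of forbidding it. Do the zeros of the resulting partition function stay away from the physical parameters, uniformly in the size of the system? Suppose each constraint is violated with probability at most $p$ and shares variables with at most $D$ others. Solutions then exist when $pD\lesssim 1$, and they can be counted efficiently when $pD^2\lesssim 1$~\cite{LWYZZ}. One expects zeros to be absent throughout the second regime. Even for colourings, however, this has been known only when, roughly, $pD^5\lesssim 1$~\cite{LY}.

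The obstacle is that inductive proofs of zero-freeness usually fix the values of variables one at a time, and need every system so obtained to satisfy the original hypothesis. A local lemma condition does not survive this. A few unlucky values can make an unlikely violation certain. This paper gives two inductions in which the system is only ever weakened, while the effect of fixed values is carried by a test function. The first shows that zeros are absent for every CSP with $pD^2\lesssim1$. The second reaches the scale $pD\lesssim 1$ when constraints of bounded size share at most one variable.

We state the results first, and then compare them with earlier work.

\subsection{Models and main results}
\label{sec:results}

A CSP has a finite set $V$ of variables. Variable $v$ takes values in a finite set $Q_v$, which carries a probability measure $\pi_v$ of full support, and we put $\pi=\bigotimes_v\pi_v$. There is a finite set $\cC$ of constraints. Each $c\in\cC$ has a non-empty \emph{scope} $V(c)\subseteq V$ of size at most $k$, and a set $B_c$ of violating configurations that is determined by the coordinates in $V(c)$. Distinct constraints are \emph{adjacent} if their scopes meet. We let $D\ge1$ be an upper bound for the degrees of this \emph{dependency graph}, and set $p\coloneqq\max_c\pi(B_c)$.

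For weights $\lambda_v\colon Q_v\to\C$ and $t_c\in\C$, the \emph{partition function} is
\begin{equation}
\label{eq:Z}
Z(\lambda,t)\coloneqq\sum_{\sigma\in\prod_vQ_v}\ \prod_{v\in V}\lambda_v(\sigma_v)\prod_{c\colon\sigma\in B_c}t_c .
\end{equation}
Zeros in $\lambda$ are called \emph{Lee--Yang zeros}, and zeros in $t$ are called \emph{Fisher zeros}. The interval $t\in[0,1]$ covers all temperatures. In particular $Z(\pi,0)$ is the probability that no constraint is violated, and we write $\mu$ for $\pi$ conditioned on that event.

\begin{theorem}
\label{thm:main}
Suppose $34pD^2\le1$. Then $Z(\lambda,t)\ne0$ whenever $\lambda_v(a)=\pi_v(a)e^{\zeta_v(a)}$ and, for all $c$, $v$ and $a$,
\[
|t_c|\le1+\frac1{4D},\qquad|\operatorname{Re}\zeta_v(a)|\le\frac1{4k},\qquad|\operatorname{Im}\zeta_v(a)|\le\frac1{2\sqrt{k(D+1)}} .
\]
\end{theorem}

The region depends neither on $|V|$ nor on the sets $Q_v$, and it contains the whole closed unit polydisk in $t$. Nothing is assumed about the form of the constraints.

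\begin{example}
Consider a CNF formula with $k$ distinct variables in each clause and each variable in at most $\Delta$ clauses. With $\pi$ uniform, $p=2^{-k}$ and we may take $D=k\Delta$. Theorem~\ref{thm:main} applies if $\Delta\le2^{k/2}/(6k)$.
\end{example}

Our second criterion takes account of how constraints overlap. Call $c$ \emph{unstable} for a pair of configurations $(\sigma,\sigma')$ if it is violated by some configuration whose value at each $v$ is either $\sigma_v$ or $\sigma'_v$. An \emph{induced path} is a sequence of distinct constraints $c_1,\dots,c_\ell$ in which $c_i$ and $c_j$ are adjacent exactly when $|i-j|=1$.

\begin{theorem}
\label{thm:paths}
Let $M\ge1$ and $\tau\ge p$ satisfy $6\tau(D+1)\le1$. Suppose that for every induced path,
\begin{equation}
\label{eq:path}
(\pi\otimes\pi)(c_1,\dots,c_\ell\text{ are all unstable})\le M\tau^\ell .
\end{equation}
Put $\eta\coloneqq2^{-8}\bigl(60(k+1)^2(D+1)^2M\bigr)^{-6}$. Then $Z(\lambda,t)\ne0$ whenever
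\[
\sum_{a\in Q_v}|\lambda_v(a)-\pi_v(a)|<\eta\quad\text{for all }v,\qquad\operatorname{dist}(t_c,[0,1])<\eta\quad\text{for all }c .
\]
\end{theorem}

\begin{example}
\label{ex:linear}
Suppose any two scopes share at most one variable, and each constraint is violated with probability at most $p_1$ even after one variable has been fixed arbitrarily. Reveal both configurations along an induced path. Each new constraint contains at most one revealed variable, so a union bound over the at most $2^k$ ways of choosing between $\sigma$ and $\sigma'$ gives~\eqref{eq:path} with $M=1$ and $\tau=2^kp_1$. Theorem~\ref{thm:paths} applies if $6\cdot2^kp_1(D+1)\le1$, a condition that is linear in $D$.
\end{example}

For a hypergraph $H$, let $Z_H(z,t)$ be the sum over all $q$-colourings of $z^{n_1}t^{n_2}$, where $n_1$ counts vertices of the first colour and $n_2$ counts monochromatic edges. Recall that $H$ is \emph{linear} if any two edges share at most one vertex.

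\begin{corollary}
\label{cor:colour}
Let $H$ be $k$-uniform with $k\ge3$ and maximum degree at most $\Delta$. Suppose that
\[
q\ge23\Delta^{2/k},\qquad\text{or that $H$ is linear and }\ q\ge13\Delta^{1/(k-1)} .
\]
There is an $\eta>0$, depending only on $k,\Delta,q$ and polynomially small in them, such that $Z_H(z,t)\ne0$ whenever $z$ and $t$ are both at distance less than $\eta$ from $[0,1]$.
\end{corollary}

Zero-freeness controls fluctuations under $\mu$, such as those of the size of a colour class.

\begin{corollary}
\label{cor:fluct}
Let $X\sim\mu$, $n=|V|$ and $S=\sum_vf_v(X_v)$, where $f_v\colon Q_v\to[-1,1]$. Put $r=\min\{1/(4k),\,1/(2\sqrt{k(D+1)})\}$ in the setting of Theorem~\ref{thm:main}, and $r=\eta/2$ in that of Theorem~\ref{thm:paths}. The $j$th cumulant of $S$ has modulus at most $2\,j!\,n\,r^{1-j}$, and for $s\ge0$,
\[
\mu(|S-\E S|\ge s)\le2\exp\bigl(-rs^2/(16n)\bigr).
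\]
If $r$ is fixed and $n^{-2/3}\operatorname{Var}S\to\infty$, then $S$ is asymptotically normal.
\end{corollary}

\subsection{Discussion and Comparison with Existing Results}

\subsubsection{Prior results}

The classical link between the local lemma and zeros, due to Shearer~\cite{Shearer} and Scott and Sokal~\cite{SS}, concerns the independence polynomial of the dependency graph. That polynomial bounds $Z(\pi,0)$ from below, but it does not locate the zeros of~\eqref{eq:Z}.

For the partition function itself, Liu, Wang, Yin and Yu~\cite{LWYY} treated independent sets in hypergraphs by extending Markov chains to complex parameters. They reached the scale $pD^2$ for that model, up to factors polynomial in $k$. Liu and Yu~\cite{LY} extended the method to other CSPs. For colourings they obtained a zero-free strip when $k\ge50$ and $q\ge700\Delta^{5/(k-10)}$, and deduced asymptotic normality of colour classes. To our knowledge this was the best result for colourings, linear or not. For arbitrary constraints, the expansions of Barvinok~\cite{BarInt} and of Mann and Waite~\cite{MW} need $p$ to be below a power of $1/D$ whose exponent grows with the local parameters. Shao and Shi~\cite{ShaoShi} derive zero-freeness from coupling independence, a hypothesis on pinned systems that a local lemma condition does not supply.

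For real weights more was known. Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} gave counting and sampling algorithms when $4ep(D+1)^2\le1$; see also~\cite{Ach,JMP}. Theorem~\ref{thm:main} is the analytic counterpart of their result. Theorem~\ref{thm:paths} applies in regimes where $pD^2$ is arbitrarily large.

\subsubsection{Proof techniques}

Theorem~\ref{thm:main} follows the method that Helmuth, Pappik and Perkins~\cite{HPP} developed for repulsive multi-body gases, building on Michelen and Perkins~\cite{MP} and Weitz~\cite{Weitz}. They switch on the interactions of a pinned point in a fixed order. This gives an exact identity with one term for each interaction, in which the earlier interactions remain present as factors of modulus at most one. They then bound modified densities simultaneously over a class of systems closed under the operations in the identity. Lemma~\ref{lem:ordered} is a discrete form of their identity, with a test function in place of the pinned point.

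To close the induction we absorb the constraints adjacent to a violated one into the test function. The idea of leaving these constraints unexpanded comes from the $2$-tree expansion of~\cite{LWYZZ}, which in turn uses a structure of Alon~\cite{Alon}. Unrolling our recursion gives a sum over such trees. The analysis in~\cite{LWYZZ} bounds ratios of partition functions by the local lemma, which is unavailable for complex weights. We bound them within the induction, using the norm~\eqref{eq:norm}.

Theorem~\ref{thm:paths} is also an induction on ratios, but absorption is too costly for it. We instead exchange the configuration with an independent copy on a random cluster, as in van den Berg's disagreement percolation~\cite{vdB}. Violations by mixtures of two samples appear in the coupling of Wang and Yin~\cite{WY}, and minimal paths in linear hypergraphs were exploited by Hermon, Sly and Zhang~\cite{HSZ}. The step we believe to be new is to iterate the exchange with a fresh copy each time (Lemma~\ref{lem:iterate}). Each copy meets only two others, so the estimates do not deteriorate with the order of the expansion. The resulting sum is bounded by a tree-graph argument in the style of~\cite{AN,KP}.

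\subsubsection{Further discussion}

The scale in Theorem~\ref{thm:main} cannot be improved. Appendix~\ref{sec:sharp} gives CSPs with $D$ arbitrarily large, $pD^2<23$, and a zero at $t=-1$. It also shows that for $k=2$ the bound on $\operatorname{Im}\zeta$ is optimal up to a factor $O(\sqrt{\log D})$.

Both exponents in Corollary~\ref{cor:colour} are optimal, the first of them conditionally. A uniform zero-free neighbourhood of $t\in[0,1]$ yields a polynomial-time approximation to the number of colourings by interpolation~\cite{BarBook,PR}. Galanis, Guo and Wang~\cite{GGW} showed that such approximation is NP-hard for even $q,k\ge4$ and $\Delta\ge5q^{k/2}$. So the exponent $2/k$ cannot be lowered for even $k$ unless $\mathrm{P}=\mathrm{NP}$. The same authors showed that there are linear hypergraphs with no proper colouring once $\Delta>kq^{k-1}\ln q+1$, and for these $t=0$ is itself a zero.

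We do not determine the optimal constants, and we have not tried to optimise $\eta$. The factor $2^k$ in Example~\ref{ex:linear} costs only a constant factor in the number of colours, but it is a real loss for Boolean variables. In particular, we do not obtain zero-freeness for linear CNF formulas up to their existence threshold.

\section{General setting and definitions}
\label{sec:setting}

For $F\subseteq\cC$ let $V(F)$ be the union of the scopes of the constraints in $F$. We write $N(c)$ for the neighbours of $c$ in the dependency graph and $N_2(c)$ for the constraints at distance exactly two from $c$. For $U\subseteq V$, let $\partial_FU$ be the set of constraints in $F$ whose scopes meet $U$. A function on configurations is \emph{$U$-local} if it depends only on the coordinates in $U$.

We use the following form of the local lemma in Section~\ref{sec:exchange}. The inequality is stated for indicator functions in~\cite[Theorem~2.1]{HSS}, and extends to non-negative functions by summing over level sets.

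\begin{theorem}[\cite{EL,HSS}]
\label{thm:LLL}
If $p\le x(1-x)^D$ for some $x\in(0,1)$, then $Z(\pi,0)>0$, and every $U$-local $f\ge0$ satisfies $\mu(f)\le(1-x)^{-|\partial_\cC U|}\,\pi(f)$.
\end{theorem}

\subsection{Complex Weights and Modified Densities}
\label{sec:densities}

In this subsection and in Section~\ref{sec:ordered} we allow each constraint to carry an arbitrary $V(c)$-local complex weight $w_c$, and we put $g_c\coloneqq1-w_c$. We normalise the $\lambda_v$ so that $\sum_a\lambda_v(a)=1$, and regard $\lambda=\bigotimes_v\lambda_v$ as a complex measure. Define
\[
m_v\coloneqq\sum_a|\lambda_v(a)|\ge1,\qquad m(U)\coloneqq\prod_{v\in U}m_v,\qquad\nu\coloneqq\bigotimes_v\frac{|\lambda_v|}{m_v}.
\]
Then $\nu$ is a product probability measure, and $|\lambda(f)|\le m(U)\,\nu(|f|)$ for every $U$-local $f$.

For $F\subseteq\cC$ put $W_F\coloneqq\prod_{c\in F}w_c$ and $Z(F)\coloneqq\lambda(W_F)$. When $Z(F)\ne0$, the \emph{modified density} of a test function $f$ is
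\[
\kappa_F(f)\coloneqq\frac{\lambda(fW_F)}{Z(F)} .
\]
We measure test functions by maximising over the variables that $F$ can see and averaging over the others:
\begin{equation}
\label{eq:norm}
\|f\|_F\coloneqq\nu\Bigl(\,\max_{\sigma_{V(F)}}|f(\sigma)|\Bigr).
\end{equation}
This quantity increases with $F$, and $\|f\|_\emptyset=\nu(|f|)$.

\section{An ordered identity for modified densities}
\label{sec:ordered}

In this section we prove the following criterion and deduce Theorem~\ref{thm:main} from it. For each $c$ put
\[
T_c\coloneqq\prod_{d\in N(c)}\max\{1,\|w_d\|_\infty\},\qquad U_c\coloneqq V\bigl(N(c)\cup\{c\}\bigr).
\]

\begin{theorem}
\label{thm:general}
Suppose there are $x_c\in(0,1)$ such that, for every $c\in\cC$,
\begin{equation}
\label{eq:criterion}
\nu(|g_c|)\,T_c\,m(U_c)\le x_c\prod_{d\in N(c)}(1-x_d)\prod_{d\in N_2(c)}\frac{1-x_d}{1+x_d}.
\end{equation}
Then $\prod_c(1-x_c)\le|Z(\cC)|\le\prod_c(1+x_c)$.
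\end{theorem}

\subsubsection*{Ordering the Constraints}
For complex numbers $u_1,\dots,u_s$, telescoping gives
\begin{equation}
\label{eq:telescope}
\prod_{i=1}^s(1+u_i)=1+\sum_{i=1}^su_i\prod_{j<i}(1+u_j).
\end{equation}
As in~\cite{HPP}, we apply this to the constraints that interact with the test function.

\begin{lemma}
\label{lem:ordered}
Let $f$ be $U$-local and $F\subseteq\cC$. List $\partial_FU$ as $c_1,\dots,c_s$, and put $F_0\coloneqq F\setminus\partial_FU$ and $F_i\coloneqq F_0\cup\{c_1,\dots,c_i\}$. If no $Z(F_i)$ vanishes, then
\[
\kappa_F(f)=\frac{Z(F_0)}{Z(F)}\,\lambda(f)-\sum_{i=1}^s\frac{Z(F_{i-1})}{Z(F)}\,\kappa_{F_{i-1}}(fg_{c_i}).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:telescope} with $u_i=-g_{c_i}$, we have $W_F=W_{F_0}-\sum_ig_{c_i}W_{F_{i-1}}$. Multiply by $f$, integrate against $\lambda$, and divide by $Z(F)$. Since $f$ and $W_{F_0}$ depend on disjoint sets of variables, $\lambda(fW_{F_0})=\lambda(f)Z(F_0)$.
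\end{proof}

\subsubsection*{Controlled Sets of Constraints}
Assume~\eqref{eq:criterion}, and for $P\subseteq\cC$ write $b(P)\coloneqq\prod_{c\in P}(1+x_c)/(1-x_c)$.

\begin{definition}
A set $F\subseteq\cC$ is \emph{controlled} if every $G\subseteq F$ has $Z(G)\ne0$ and satisfies
\begin{enumerate}
\item[(a)] $|Z(G)/Z(G\setminus\{c\})-1|\le x_c$ for all $c\in G$, and
\item[(b)] $|\kappa_G(f)|\le m(U)\,\|f\|_G\,b(\partial_GU)$ for all $U\subseteq V$ and all $U$-local $f$.
\end{enumerate}
\end{definition}

The next lemma bounds the terms of Lemma~\ref{lem:ordered}. It is the only place where~\eqref{eq:criterion} is used.

\begin{lemma}
\label{lem:absorb}
If $G$ is controlled, $c\notin G$, and $f$ is $U$-local, then
\[
|\kappa_G(fg_c)|\le x_c\,m(U)\,\|f\|_{G\cup\{c\}}\,b(\partial_GU).
\]
\end{lemma}

\begin{proof}
We move the neighbours of $c$ from the system into the test function. Put
\[
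G'\coloneqq G\setminus N(c),\qquad f'\coloneqq fg_cW_{G\cap N(c)},\qquad U'\coloneqq U\cup U_c .
\]
Then $f'$ is $U'$-local and $\kappa_G(fg_c)=\kappa_{G'}(f')Z(G')/Z(G)$. Repeated use of (a) gives
\[
|Z(G')/Z(G)|\le\prod_{d\in N(c)}(1-x_d)^{-1}.
\]
A constraint of $G'$ whose scope meets $U_c$ is neither $c$ nor adjacent to $c$, so it lies in $N_2(c)$. Hence $b(\partial_{G'}U')\le b(\partial_GU)\,b(N_2(c))$. Also $m(U')\le m(U)\,m(U_c)$.

It remains to bound $\|f'\|_{G'}$. Let $\bar f$ be the maximum of $|f|$ over the variables in $V(G\cup\{c\})$, so that $|f'|\le T_c\,\bar f\,|g_c|$. The right-hand side does not depend on the variables in $V(G')$, because $V(c)\cap V(G')=\emptyset$. Moreover $\bar f$ and $g_c$ are independent under $\nu$. Therefore
\[
\|f'\|_{G'}\le T_c\,\|f\|_{G\cup\{c\}}\,\nu(|g_c|).
\]
Apply (b) to $\kappa_{G'}(f')$, insert these estimates, and use~\eqref{eq:criterion}.
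\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show by induction on $|F|$ that every $F\subseteq\cC$ is controlled. The bounds on $|Z(\cC)|$ then follow from (a). The empty set is controlled, since $Z(\emptyset)=1$ and $|\lambda(f)|\le m(U)\nu(|f|)$.

Suppose $F\neq\emptyset$ and every proper subset of $F$ is controlled. For $c\in F$ we have
\[
Z(F)/Z(F\setminus\{c\})-1=-\kappa_{F\setminus\{c\}}(g_c).
\]
Lemma~\ref{lem:absorb} with $f=1$ and $U=\emptyset$ bounds the modulus of this by $x_c$. Thus (a) holds for $F$, and $Z(F)\ne0$.

For (b) we use Lemma~\ref{lem:ordered}, writing $x_i$ for $x_{c_i}$. By (a), $|Z(F_{i-1})/Z(F)|\le\prod_{j\ge i}(1-x_j)^{-1}$. Each $F_{i-1}$ is controlled, with $\partial_{F_{i-1}}U=\{c_1,\dots,c_{i-1}\}$, and $\|f\|_{F_i}\le\|f\|_F$. Lemma~\ref{lem:absorb} therefore gives
\[
|\kappa_F(f)|\le m(U)\,\|f\|_F\prod_{j=1}^s(1-x_j)^{-1}\Bigl(1+\sum_{i=1}^sx_i\prod_{j<i}(1+x_j)\Bigr).
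\]
By~\eqref{eq:telescope}, the right-hand side equals $m(U)\|f\|_F\,b(\partial_FU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vartheta=1/(2\sqrt{k(D+1)})\le1/2$. Taking real parts shows that
\[
\Bigl|\sum_a\lambda_v(a)\Bigr|\ge\cos\vartheta\sum_a|\lambda_v(a)|>0 .
\]
We may therefore normalise each $\lambda_v$, which multiplies $Z$ by a non-zero constant. After doing so, $m_v\le1/\cos\vartheta\le e^{\vartheta^2}$. As $|U_c|\le k(D+1)$, we get $m(U_c)\le e^{1/4}$.

Take $w_c=t_c$ on $B_c$ and $w_c=1$ elsewhere. Then $T_c\le e^{1/4}$ and $|g_c|\le\frac94\ind{B_c}$. The bound on $\operatorname{Re}\zeta$ gives $\nu_v\le e^{1/(2k)}\pi_v$, so $\nu(B_c)\le e^{1/2}p$. The left-hand side of~\eqref{eq:criterion} is thus at most $\frac94ep$. Since $\frac92e^2<34$, this is at most $1/(2eD^2)$.

Set $x_c=x\coloneqq1/(2D^2)$. We have $|N(c)|\le D$ and $|N_2(c)|\le D(D-1)$, and
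\[
D\log\frac1{1-x}+D(D-1)\log\frac{1+x}{1-x}\le\frac{Dx(1+x)+2D(D-1)x}{1-x^2}=\frac{1-Dx(1-x)}{1-x^2}\le1 .
\]
So the right-hand side of~\eqref{eq:criterion} is at least $x/e=1/(2eD^2)$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{An exchange identity}
\label{sec:exchange}

We now prove Theorem~\ref{thm:paths}, and assume its hypotheses on $M$ and $\tau$ throughout. The main work is the case of hard constraints.

\begin{proposition}
\label{prop:fields}
Let $y\coloneqq(60k^2(D+1)^2M)^{-1}$ and $\delta\coloneqq y^6/128$. If $\sum_a|\lambda_v(a)-\pi_v(a)|\le\delta$ for every $v$, then $Z(\lambda,0)\ne0$.
\end{proposition}

Theorem~\ref{thm:LLL} applies with $x=1/(4(D+1))$, because $(1-x)^{D+1}\ge3/4$ and $p\le1/(6(D+1))$. A single variable, or a single scope, meets at most $D+1$ constraints. Hence, if $f\ge0$ depends only on a union of $j$ sets, each of which is a single variable or a scope, then
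\begin{equation}
\label{eq:dominate}
\mu(f)\le(4/3)^j\,\pi(f).
\end{equation}
The same holds for finitely many independent samples from $\mu$, by applying Theorem~\ref{thm:LLL} to disjoint copies of the CSP.

Write $h_v(\sigma)\coloneqq\lambda_v(\sigma_v)/\pi_v(\sigma_v)-1$, so that $\pi(|h_v|)\le\delta$. For $\Lambda\subseteq V$ put
\[
H_\Lambda\coloneqq\prod_{v\in\Lambda}(1+h_v),\qquad\Xi(\Lambda)\coloneqq\mu(H_\Lambda).
\]
Since $Z(\lambda,0)=Z(\pi,0)\,\Xi(V)$, our task is to show that $\Xi(V)\ne0$.

\subsubsection*{Exchanging Two Copies}
A \emph{chain} is a sequence of constraints in which consecutive scopes meet. For a pair $(\sigma,\sigma')$ and $U\subseteq V$, let $K_{\sigma,\sigma'}(U)$ consist of $U$ and all variables joined to $U$ by a chain of unstable constraints. Let $U^+\coloneqq U\cup V(\partial_\cC U)$.

\begin{lemma}
\label{lem:swap}
For each $U$, the map that exchanges $\sigma$ and $\sigma'$ on $K_{\sigma,\sigma'}(U)$ preserves $\mu\otimes\mu$.
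\end{lemma}

\begin{proof}
The exchange leaves every set $\{\sigma_v,\sigma'_v\}$ unchanged. It therefore preserves the unstable constraints and the set $K=K_{\sigma,\sigma'}(U)$. So it is an involution, and it preserves $\pi\otimes\pi$.

Suppose $\sigma$ and $\sigma'$ violate no constraint. A constraint whose scope lies inside $K$ or outside $K$ sees the same two assignments after the exchange. A constraint whose scope meets both $K$ and its complement is not unstable, so neither new configuration violates it. Thus the exchange maps pairs of solutions to pairs of solutions.
\end{proof}

Let $Y_0,Y_1,\dots$ be independent samples from $\mu$. For $i\ge1$, call $(Y_{i-1},Y_i)$ \emph{layer $i$}, and write $K_i$ for $K_{Y_{i-1},Y_i}$. Let $\bA=(A_1,\dots,A_s)$ be a sequence of disjoint non-empty sets of variables, with union $A$. We allow $s=0$. Given $U$, set $U_1\coloneqq U$ and $U_{i+1}\coloneqq K_i(A_i)^+$, and define
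\[
\chi_{U,\bA}\coloneqq\prod_{i=1}^s\ind{\{A_i\subseteq K_i(U_i)\}},\qquad
\Pi_\bA\coloneqq\prod_{i=1}^s\prod_{v\in A_i}\bigl(h_v(Y_{i-1})-h_v(Y_i)\bigr).
\]

\begin{lemma}
\label{lem:iterate}
If $f$ is $U$-local and $\Lambda\subseteq V$, then
\[
\mu(fH_\Lambda)=\sum_{\bA\colon A\subseteq\Lambda}\E\bigl[f(Y_0)\,\chi_{U,\bA}\,\Pi_\bA\bigr]\,\Xi(\Lambda\setminus A).
\]
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$. Write the left-hand side as $\E[f(Y_1)H_\Lambda(Y_1)]$, and exchange $Y_0$ and $Y_1$ on $K_1(U)$. This turns $f(Y_1)$ into $f(Y_0)$, and it turns $1+h_v(Y_1)$ into
\[
1+h_v(Y_1)+\ind{\{v\in K_1(U)\}}\bigl(h_v(Y_0)-h_v(Y_1)\bigr).
\]
By Lemma~\ref{lem:swap}, expanding the product over $v\in\Lambda$ gives
\begin{equation}
\label{eq:onestep}
\mu(fH_\Lambda)=\sum_{A_1\subseteq\Lambda}\E\Bigl[f(Y_0)\,\ind{\{A_1\subseteq K_1(U)\}}\prod_{v\in A_1}\bigl(h_v(Y_0)-h_v(Y_1)\bigr)\,H_{\Lambda\setminus A_1}(Y_1)\Bigr].
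\end{equation}
The term $A_1=\emptyset$ equals $\mu(f)\,\Xi(\Lambda)$, which is the term $s=0$ of the lemma. This settles the case $\Lambda=\emptyset$.

For $A_1\ne\emptyset$, condition on $Y_0=\sigma$ and split the expectation according to the value $R$ of $K_1(A_1)$. Put
\[
f'(\sigma')\coloneqq\ind{\{K_{\sigma,\sigma'}(A_1)=R\}}\,\ind{\{A_1\subseteq K_{\sigma,\sigma'}(U)\}}\prod_{v\in A_1}\bigl(h_v(\sigma)-h_v(\sigma')\bigr).
\]
The first indicator is determined by which constraints of $\partial_\cC R$ are unstable. When it equals one, every chain of unstable constraints starting in $A_1$ stays inside $R$, so the same information determines the second indicator. Hence $f'$ is $R^+$-local.

Apply the induction hypothesis to $\mu(f'H_{\Lambda\setminus A_1})$, with $R^+$ in place of $U$ and with the samples $Y_1,Y_2,\dots$. Sum over $R$, multiply by $f(\sigma)$, and average over $\sigma$. The result is the sum of the terms whose first set is $A_1$.
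\end{proof}

\subsubsection*{Witnesses}
We will apply Lemma~\ref{lem:iterate} with $f=h_{v_0}$ and $U=\{v_0\}$, where $v_0\notin\Lambda$. To bound the sum we need to extract independent events from $\chi_{U,\bA}$.

A \emph{site} is a pair $(v,i)$ with $v\in V$ and $i\ge1$. We associate with it the values of $Y_{i-1}$ and $Y_i$ at $v$. A \emph{bond} $(c,i)$ consists of the sites $(v,i)$ with $v\in V(c)$, and it is \emph{open} if $c$ is unstable in layer $i$. A \emph{path} is an induced path of constraints placed in a single layer. It is open if all its bonds are.

Two sites $(v,i)$ and $(v',i')$ \emph{touch} if $v=v'$ and $|i-i'|\le1$. Sites that do not touch have no random value in common. The sites are \emph{close} if $|i-i'|\le2$ and $v,v'$ are equal or joined by a chain of at most two constraints. Each site is close to at most
\[
L\coloneqq5k(D+1)^2
\]
sites. Two sets of sites touch, or are close, if they contain sites that do so.

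We call $(v_0,1)$ the \emph{root}, and call the sites $(v,i)$ with $v\in A_i$ the \emph{marks} of $\bA$. Let $n=|A|$. A \emph{witness} for $\bA$ is a family $\cT$ of at most $3n+1$ sites and at most $3n$ paths with the following properties.
\begin{enumerate}
\item The sites of $\cT$ include the root and the marks.
\item The family $\cT$ is connected under the relation of being close.
\item No path of $\cT$ touches any other member of $\cT$.
\end{enumerate}

\begin{lemma}
\label{lem:witness}
If $\chi_{\{v_0\},\bA}=1$, then $\bA$ has a witness all of whose paths are open.
\end{lemma}

\begin{proof}
Say that two sites are \emph{linked} if they are close, or if they lie in one layer and are joined there by a chain of open bonds. Each mark in layer $1$ is linked to the root. Now let $(a,i)$ be a mark with $i\ge2$. Since $a\in K_i(K_{i-1}(A_{i-1})^+)$, there are variables $u,u'$ and $a'\in A_{i-1}$ such that consecutive sites in the list
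\[
(a,i),\quad(u,i),\quad(u',i-1),\quad(a',i-1)
\]
are linked. Call the root, the marks, and these two extra sites for each mark \emph{terminals}. There are at most $3n+1$ terminals, and they are connected under linking.

We build $\cT$ starting from the root. A terminal not yet in $\cT$ is called \emph{outside}. If an outside terminal is close to a member of $\cT$, we add it.

Otherwise, as long as outside terminals remain, one of them is joined to a terminal of $\cT$ by a chain of open bonds. Consider all chains of open bonds within a single layer whose first bond touches an outside terminal and whose last bond touches a member of $\cT$. Choose a shortest one, say $(c_1,i),\dots,(c_\ell,i)$. If $\ell\le2$, the outside terminal would be close to a member of $\cT$. Hence $\ell\ge3$.

By minimality, $c_1,\dots,c_\ell$ is an induced path. Also by minimality, the bonds $(c_2,i),\dots,(c_{\ell-1},i)$ touch neither an outside terminal nor a member of $\cT$. These bonds form an open path. It is close to a member of $\cT$, through $c_\ell$, and to an outside terminal, through $c_1$. We add the path and that terminal to $\cT$.

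Every step adds one terminal and at most one path, and keeps $\cT$ connected. No added path touches a terminal or an earlier path. When no outside terminal remains, $\cT$ is a witness.
\end{proof}

Give each site the weight $\omega\coloneqq y$, and each path of $\ell$ bonds the weight $\omega\coloneqq yM(2\tau)^\ell$.

\begin{lemma}
\label{lem:count}
The sum of $\prod_{o\in\cT\setminus\{\mathrm{root}\}}\omega(o)$, over all finite connected families $\cT$ of sites and paths that contain the root, is at most $2$.
\end{lemma}

\begin{proof}
For a site or path $o$, let $|o|$ be its number of sites and put $\alpha(o)\coloneqq|o|(\log2)/k$. At most $\ell(D+1)^\ell$ paths of $\ell$ bonds contain a given site, and each has $e^{\alpha}\le2^\ell$. Since $4\tau(D+1)\le2/3$, the sum of $\omega e^\alpha$ over the site itself and all paths containing it is at most
\[
2y+yM\sum_{\ell\ge1}\ell\,(2/3)^\ell\le8My .
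\]
Writing $o'\sim o$ when $o'$ is close to $o$, we deduce that
\begin{equation}
\label{eq:KP}
\sum_{o'\sim o}\omega(o')e^{\alpha(o')}\le8MyL\,|o|=\frac{2|o|}{3k}\le\alpha(o).
\end{equation}

Let $\Sigma_j(o)$ be the sum of $\prod_{o'\in\cT\setminus\{o\}}\omega(o')$ over connected families $\cT\ni o$ with at most $j$ members, so that $\Sigma_1(o)=1$. Deleting $o$ splits such a family into components, each of which has a member close to $o$. Choosing one such member in each component gives
\[
\Sigma_j(o)\le\prod_{o'\sim o}\bigl(1+\omega(o')\Sigma_{j-1}(o')\bigr).
\]
By~\eqref{eq:KP} and induction on $j$, we get $\Sigma_j(o)\le e^{\alpha(o)}$. For the root, $e^{\alpha}\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Fix $\Lambda$ and $v_0\notin\Lambda$. Let $\bA$ satisfy $A\subseteq\Lambda$ and $|A|=n$, and let $\cT$ be a witness for $\bA$. Consider the product of $|h_{v_0}(Y_0)|$, $|\Pi_\bA|$, and the indicator that the paths of $\cT$ are open.

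Suppose first that the $Y_i$ were sampled from $\pi$. The factors belonging to the root, the marks and the paths would then be independent. Indeed, the root and the marks involve distinct variables of $V$, and the paths touch neither them nor each other. The expectations of these factors would be at most $\delta$ for the root, $2\delta$ for a mark, and $M\tau^\ell$ for a path of $\ell$ bonds.

By~\eqref{eq:dominate}, passing from $\pi$ to $\mu$ costs a factor of at most $(4/3)^2<2$ for the root, for each mark, and for each bond. As $\cT$ has at most $6n$ members besides the root, the expectation of the product is at most
\[
2\delta\,(4\delta)^n\,y^{-6n}\prod_{o\in\cT\setminus\{\mathrm{root}\}}\omega(o).
\]
The marks determine $\bA$, so a given family is a witness for at most $2^{3n}$ sequences with $|A|=n$. Lemmas~\ref{lem:witness} and~\ref{lem:count} now give
\begin{equation}
\label{eq:level}
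\sum_{\bA\colon A\subseteq\Lambda,\ |A|=n}\E\bigl[\,|h_{v_0}(Y_0)|\,\chi_{\{v_0\},\bA}\,|\Pi_\bA|\,\bigr]\le4\delta\,(32\delta y^{-6})^n=4\delta\cdot4^{-n}.
\end{equation}

We claim that for all $\Lambda$ and all $v_0\notin\Lambda$,
\begin{equation}
\label{eq:ratio}
|\Xi(\Lambda\cup\{v_0\})-\Xi(\Lambda)|\le8\delta\,|\Xi(\Lambda)|.
\end{equation}
Suppose this holds for all proper subsets of $\Lambda$. Since $8\delta\le1/2$, it follows that $|\Xi(\Lambda\setminus A)|\le2^{|A|}|\Xi(\Lambda)|$ for every $A\subseteq\Lambda$. The left-hand side of~\eqref{eq:ratio} equals $|\mu(h_{v_0}H_\Lambda)|$. By Lemma~\ref{lem:iterate} and~\eqref{eq:level}, it is at most $4\delta\,|\Xi(\Lambda)|\sum_{n\ge0}2^{-n}$. This proves the claim by induction. As $\Xi(\emptyset)=1$, we conclude that $|\Xi(V)|\ge(1-8\delta)^{|V|}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
For each $c$, add to its scope a new variable $v_c$ with values in $\{0,1\}$. Declare the new constraint violated when the old one is violated and $v_c$ has value $1$. Give the values $0$ and $1$ the weights $t_c$ and $1-t_c$. Summing over the new variables shows that the new partition function at $t=0$ equals the old $Z(\lambda,t)$.

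Choose $t_c^0\in(0,1)$ with $|t_c-t_c^0|<\eta$, and give $v_c$ the reference measure $(t_c^0,1-t_c^0)$. The new CSP has the same dependency graph, and its scopes have size at most $k+1$. A new constraint is violated, or unstable, only if the old one is. So the hypotheses on $M$ and $\tau$ still hold. Every weight is within $2\eta$ of its reference measure in the $\ell^1$ norm, and $2\eta$ is the value of $\delta$ in Proposition~\ref{prop:fields} with $k+1$ in place of $k$.
\end{proof}

\appendix

\section{Proofs of Corollaries~\ref{cor:colour} and~\ref{cor:fluct}}

\begin{proof}[Proof of Corollary~\ref{cor:colour}]
Take one constraint for each edge, and $D=k\Delta-1$. For $z_0\in(0,1]$ let $\pi_v$ be proportional to $(z_0,1,\dots,1)$. Put $s\coloneqq2/(q-1)<1$. Under $\pi\otimes\pi$, a given colour lies in $\{\sigma_v,\sigma'_v\}$ with probability at most $s$. An edge is unstable exactly when some colour lies in this set for all of its vertices.

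Let $c_1,\dots,c_\ell$ be an induced path that covers $N$ vertices. Reveal both colours at one vertex of $c_1$, and then reveal the edges in order. When its turn comes, $c_j$ contains a revealed vertex, which leaves at most two candidates for the common colour. If $c_j$ has $n_j$ unrevealed vertices, it is therefore unstable with conditional probability at most $2s^{n_j}$. So the left-hand side of~\eqref{eq:path} is at most $2^\ell s^{N-1}$.

In general $c_1,c_3,c_5,\dots$ are disjoint, so $N\ge k\ell/2$, and we may take $M=1/s$ and $\tau=2s^{k/2}$. If $H$ is linear then $N=(k-1)\ell+1$, and we may take $M=1$ and $\tau=2s^{k-1}$. In both cases $p\le s^{k-1}\le\tau$. The condition $6\tau(D+1)\le1$ becomes
\[
q-1\ge2(12k\Delta)^{2/k}\qquad\text{or}\qquad q-1\ge2(12k\Delta)^{1/(k-1)},
\]
respectively. These follow from the hypotheses, because $(12k)^{2/k}\le11$ and $(12k)^{1/(k-1)}\le6$ for $k\ge3$.

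Let $\eta$ be given by Theorem~\ref{thm:paths}, and note that it does not depend on $z_0$. Given $z$, choose $z_0\in(0,1]$ with $|z-z_0|<\eta$, and apply the theorem to $\lambda_v=(z,1,\dots,1)/(q-1+z_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fluct}]
Take $\lambda_v=\pi_ve^{zf_v}$ and $t=0$. The relevant theorem shows that $\E e^{zS}\ne0$ for $|z|<r$. Thus $\psi(z)=\log\E e^{zS}$ is analytic on that disk, with $\psi(0)=0$ and $\operatorname{Re}\psi\le nr$. By Carath\'eodory's inequality, its $j$th Taylor coefficient has modulus at most $2nr^{1-j}$. This is the bound on the cumulants.

For real $|z|\le r/2$ it follows that $\psi(z)-z\E S\le4nz^2/r$. Markov's inequality with $z=\pm rs/(8n)$ gives the tail bound for $s\le2n$, and for larger $s$ the event is empty. Finally, if $n^{-2/3}\operatorname{Var}S\to\infty$, then every cumulant of $S/\sqrt{\operatorname{Var}S}$ of order at least three tends to zero. This implies asymptotic normality.
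\end{proof}

\section{Obstructions to Larger Zero-free Regions}
\label{sec:sharp}

Both examples use Boolean variables and scopes of size two.

\begin{proposition}
\begin{enumerate}
\item For every $n\ge3$ there is a CSP with $D=2(n-2)$ and $pD^2<23$ such that $Z(\pi,t)=0$ when every $t_c=-1$.
\item For all large $D$ there is a CSP with $34pD^2\le1$ whose partition function vanishes at a point with $|t_c|\le1$, $\operatorname{Re}\zeta=0$ and $|\operatorname{Im}\zeta|=O(\sqrt{\log D/D})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $n$ variables, each equal to $1$ with probability $u$. For each pair of variables, take the constraint that is violated when both equal $1$. Then $p=u^2$ and $D=2(n-2)$. If $N$ variables equal $1$, the weight at $t=-1$ is
\[
(-1)^{\binom N2}=\operatorname{Re}i^N+\operatorname{Im}i^N .
\]
So $Z=\operatorname{Re}w^n+\operatorname{Im}w^n$, where $w=1-u+iu$. Choose $u\in(0,1/2]$ with $\arg w=3\pi/(4n)$, which makes $Z=0$. The derivative of $\arg w$ in $u$ is $1/((1-u)^2+u^2)\ge1$. Hence $u\le3\pi/(4n)$ and $pD^2\le9\pi^2/4<23$.

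(2) Let $n=D+1$. Take a central variable equal to $1$ with probability $u=1/(34D^2)$, and $n$ fair bits. The $j$th constraint is violated when the central variable and the $j$th bit both equal $1$.

Let $\beta$ be the least odd multiple of $\pi/n$ that is at least $3\sqrt{\log n/n}$. Put $\zeta=0$ at the central variable, and put $\zeta(0)=i\beta$ and $\zeta(1)=-i\beta$ at each bit. Take every $t_c=\varrho e^{2i\beta}$ with $\varrho\in[0,1]$. Since $e^{in\beta}=-1$,
\[
Z=(1-u)\cos^n\beta-u\Bigl(\frac{1+\varrho}2\Bigr)^n .
\]
For large $n$ we have $\cos\beta\ge3/4$, so $Z>0$ at $\varrho=0$. We also have $\cos^n\beta\le e^{-n\beta^2/2}\le n^{-9/2}<u$, so $Z<0$ at $\varrho=1$. Hence $Z$ vanishes for some $\varrho\in(0,1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ach} D.~Achlioptas, \emph{A sampling Lov\'asz Local Lemma}, arXiv:2609.18712 (2026).

\bibitem{AN} M.~Aizenman and C.~M.~Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Stat. Phys. 36 (1984).

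\bibitem{Alon} N.~Alon, \emph{A parallel algorithmic version of the local lemma}, Random Structures Algorithms 2 (1991).

\bibitem{BarBook} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{BarInt} A.~Barvinok, \emph{Computing the probability of intersection}, arXiv preprint (2025).

\bibitem{vdB} J.~van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. 152 (1993).

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975.

\bibitem{GGW} A.~Galanis, H.~Guo and J.~Wang, \emph{Inapproximability of counting hypergraph colourings}, arXiv:2107.05486.

\bibitem{HSS} B.~Haeupler, B.~Saha and A.~Srinivasan, \emph{New constructive aspects of the Lov\'asz local lemma}, J. ACM 58 (2011).

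\bibitem{HPP} T.~Helmuth, M.~Pappik and W.~Perkins, \emph{Simple analyticity criteria for repulsive multi-body potentials}, arXiv preprint (2025).

\bibitem{HSZ} J.~Hermon, A.~Sly and Y.~Zhang, \emph{Rapid mixing of hypergraph independent sets}, Random Structures Algorithms 54 (2019).

\bibitem{JMP} V.~Jain, C.~Mizgerd and H.~T.~Pham, \emph{A general counting and sampling Lov\'asz local lemma}, arXiv:2609.23671 (2026).

\bibitem{KP} R.~Koteck\'y and D.~Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986).

\bibitem{LWYZZ} H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang and C.~Zhou, \emph{A counting and sampling Lov\'asz Local Lemma}, arXiv:2608.08616 (2026).

\bibitem{LWYY} J.~Liu, C.~Wang, Y.~Yin and Y.~Yu, \emph{Phase transitions via complex extensions of Markov chains}, STOC 2025.

\bibitem{LY} J.~Liu and Y.~Yu, \emph{Zero-free regions and concentration inequalities for hypergraph colorings in the local lemma regime}, arXiv:2601.13796 (2026).

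\bibitem{MW} R.~L.~Mann and G.~Waite, \emph{Approximate counting in local lemma regimes}, arXiv preprint (2025).

\bibitem{MP} M.~Michelen and W.~Perkins, \emph{Analyticity for classical gasses via recursion}, Comm. Math. Phys. 399 (2023).

\bibitem{PR} V.~Patel and G.~Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM J. Comput. 46 (2017).

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005).

\bibitem{ShaoShi} S.~Shao and K.~Shi, \emph{Coupling independence implies zero-freeness}, arXiv:2610.12456 (2026).

\bibitem{Shearer} J.~B.~Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985).

\bibitem{WY} C.~Wang and Y.~Yin, \emph{A sampling Lov\'asz local lemma for large domain sizes}, FOCS 2024.

\bibitem{Weitz} D.~Weitz, \emph{Counting independent sets up to the tree threshold}, STOC 2006.

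\end{thebibliography}

\end{document}
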